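# Beliaev damping in quasi-2D dipolar condensates: closed-form rates and results beyond the golden rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an analytic theory of quasiparticle decay in a quasi-two-dimensional (quasi-2D) dipolar condensate at zero temperature, where the rates were previously obtained numerically. For weak interactions, the golden-rule rate diverges as $(p-p_c)^{-1/2}$ at a threshold $p_c$ below the published estimates. Resumming this divergence gives a width proportional to the $2/3$ power of the coupling, and an undamped line that carries $2/3$ of the spectral weight at threshold. For a deep roton of gap $\Delta$, we obtain the two-roton rates in closed form. They show that perturbation theory at density $n$ requires $n\Delta^3\gg1$ in trap units, which is stricter than earlier criteria. For tilted dipoles, we determine exactly the directions in which long-wavelength phonons are stable. Beyond a tilt of $45^\circ$ there is a cone of directions in which they decay, at a rate $\propto p^{7/2}$ whose coefficient we give at arbitrary interaction strength.

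---

Whether a quasiparticle in a superfluid can decay at zero temperature depends on the shape of its dispersion. In $^4$He, this shape sets the range of unstable phonons and the point at which the spectrum ends by decay into two rotons [1,2]. Quasi-2D condensates of dipolar atoms have a phonon-maxon-roton spectrum that can be tuned with the density and the polarization direction [3–5]. They therefore allow decay thresholds to be moved at will in a weakly interacting system.

Beliaev calculated the decay of one quasiparticle into two for contact interactions [6]; see Ref. [7] for recent treatments. In two dimensions the resulting phonon rate is $\propto p^3$ [8]. Natu and Das Sarma showed that dipoles polarized normal to the plane forbid this process below a critical momentum [9]. Wilson and Natu [10], whose work is the closest to ours, evaluated the golden-rule rate numerically across the spectrum. They found undamped phonons, a peak at the critical momentum, very large rates for decay into rotons, and strong anisotropy at a tilt of $\pi/8$. Related studies address Landau damping [11,12], one-dimensional dipolar gases [13], and the numerically computed response of strongly correlated tilted dipoles [14].

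In this Letter, we derive formulas for the weak-interaction, deep-roton and tilted regimes of Ref. [10], and find that three of its conclusions need revision. First, the peak at threshold becomes a divergence for weak interactions, and must be resummed. Second, a small depletion does not justify perturbation theory for a deep roton, and neither does the stronger criterion of Ref. [15]. Third, low-energy phonons are protected in every direction only for tilts below $\pi/4$. We prove the last statement for the Bogoliubov spectrum. Our two results beyond the golden rule, Eqs. (13) and (22), rest on diagrammatic power counting, and we do not claim mathematical control of the full perturbation series.

We use the model of Ref. [10] with an optional contact coupling $g_s$. The atoms occupy the Gaussian ground state of an axial trap of frequency $\omega_z$ and oscillator length $l_z$, and we set $\hbar=m=l_z=1$. The dipole moment is $\mathbf d=d(\hat z\cos\alpha+\hat y\sin\alpha)$ and the areal density is $n$. In terms of the density $\rho$ and phase $\theta$ [12,16], the Hamiltonian is

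$$
H=\int d^2r\left[\frac{\rho(\nabla\theta)^2}{2}+\frac{(\nabla\rho)^2}{8\rho}\right]+\frac12\int\frac{d^2k}{(2\pi)^2}V(\mathbf k)|\rho_{\mathbf k}|^2 . \tag{1}
$$

For a momentum at angle $\varphi$ to the $x$-axis, the interaction is [5,10]

$$
nV(\mathbf k)=c^2-3ng_d\,\Theta_\varphi f(k),\qquad \Theta_\varphi=\cos^2\alpha-\sin^2\alpha\,\sin^2\varphi . \tag{2}
$$

Here $g_d=\sqrt{8\pi}\,d^2/3$, the sound speed is given by $c^2=n[g_s+g_d(3\cos^2\alpha-1)]$, and

$$
f(k)=\sqrt{\tfrac{\pi}{2}}\,k\,e^{k^2/2}\,\mathrm{erfc}\!\left(\tfrac{k}{\sqrt2}\right)=1-\int_0^\infty du\,u\,e^{-u^2/2-ku}.
$$

The quadratic part of Eq. (1) gives the Bogoliubov spectrum and static structure factor,

$$
\omega_{\mathbf k}=k\,s_{\mathbf k},\qquad s_{\mathbf k}^2=nV(\mathbf k)+\frac{k^2}{4},\qquad S_{\mathbf k}=\frac{k^2}{2\omega_{\mathbf k}} . \tag{3}
$$

We assume throughout that the gas is stable, $\inf s_{\mathbf k}>0$. Since $f=\sqrt{\pi/2}\,k-k^2+O(k^3)$,

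$$
\omega_{\mathbf k}=ck-ak^2+\gamma k^3+\dots,\qquad a=\frac{\pi nd^2\Theta_\varphi}{c},\qquad \gamma=\frac{1+12ng_d\Theta_\varphi-4a^2}{8c}. \tag{4}
$$

The cubic part of Eq. (1) is $\int d^2r\,[\delta\rho(\nabla\theta)^2/2-\delta\rho(\nabla\delta\rho)^2/8n^2]$. In unit area, mode $\mathbf k$ enters $\delta\rho$ and $\nabla\theta$ through $b_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}+\mathrm{h.c.}$, with coefficients $\sqrt{nS_{\mathbf k}}$ and $\mathbf k/(2\sqrt{nS_{\mathbf k}})$ respectively. The amplitude for $\mathbf p\to\mathbf k+\mathbf q$ is therefore

$$
M=\sqrt{\frac{S_{\mathbf p}S_{\mathbf k}S_{\mathbf q}}{16n}}\;B,\qquad
B=\frac{\mathbf p\cdot\mathbf k}{S_{\mathbf p}S_{\mathbf k}}+\frac{\mathbf p\cdot\mathbf q}{S_{\mathbf p}S_{\mathbf q}}+\frac{\mathbf k\cdot\mathbf q}{S_{\mathbf k}S_{\mathbf q}}-\frac{p^2+k^2+q^2}{2}. \tag{5}
$$

As a check, on shell and to first order in $V$ this reduces to the Born amplitude $\sqrt n\,[V(\mathbf k)+V(\mathbf q)]$. The resonant self-energy at frequency $\omega_{\mathbf p}+z$ and the golden-rule rate are

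$$
\begin{aligned}
\Sigma(z)&=\frac12\int\frac{d^2k}{(2\pi)^2}\frac{M^2}{z+\omega_{\mathbf p}-\omega_{\mathbf k}-\omega_{\mathbf q}+i0},\\
\Gamma&=-2\,\mathrm{Im}\,\Sigma(0)=\frac1{4\pi}\int d^2k\,M^2\,\delta(\omega_{\mathbf p}-\omega_{\mathbf k}-\omega_{\mathbf q}).
\end{aligned}\tag{6}
$$

Our $\Gamma$ is the population decay rate, which is twice the amplitude damping rate. For a fixed spectrum it scales as $1/n$.

We begin with normal polarization ($\alpha=0$) and weak interactions, meaning $c\to0$ at fixed $g_s/g_d$. Then $a=O(c)$ and $\gamma\simeq1/8c$. The two dispersive terms in Eq. (4) compete at $p=O(c^2)$, where the omitted terms are smaller than they are by $O(c^2)$. Because $s_{\mathbf k}\ge c[1-O(c^2)]$ for all $\mathbf k$, only nearly collinear decays conserve energy.

Write $\mathbf k=(xp,t)$ and $\mathbf q=((1-x)p,-t)$ in components along and across $\mathbf p$, and let $w=x(1-x)$. Equations (4) and (5), with $S_{\mathbf k}\simeq k/2c$ and $B\simeq12c^2$, give

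$$
\omega_{\mathbf k}+\omega_{\mathbf q}-\omega_{\mathbf p}=\frac{ct^2}{2pw}-wp^2G,\qquad G=3\gamma p-2a,\qquad M^2=\frac{9cp^3w}{8n}. \tag{7}
$$

Using $d^2k=p\,dx\,dt$ and integrating over $t$, we obtain

$$
\Sigma(z)=-\frac{9\sqrt{2c}\,p^{9/2}}{64\pi n}\int_0^1\frac{w^{3/2}\,dx}{\sqrt{-z-wp^2G-i0}}, \tag{8}
$$

$$
\Gamma=\frac{9\sqrt{2c}\,p^{7/2}}{32\pi n}\int_0^1dx\;w\;\mathrm{Re}\,G^{-1/2}. \tag{9}
$$

Here $G=3(p-p_c)/8c$ does not depend on $x$. The rate thus vanishes for $p<p_c$, and for $p>p_c$ it is

$$
\Gamma=\frac{\sqrt3\,c\,p^3}{16\pi n}\left(1-\frac{p_c}{p}\right)^{-1/2},\qquad p_c=\frac{16\pi}{3}\,nd^2\,\Theta_\varphi , \tag{10}
$$

with $\Theta_\varphi=1$ at present. Setting $p_c=0$ recovers the $p^3$ law of the contact gas [8].

For purely dipolar interactions, $p_c=2\sqrt{2\pi}\,c^2$. Reference [9] gives $3\sqrt{2\pi}\,c^2$, which Ref. [10] quotes as $3\sqrt\pi\,c^2$. The value in Ref. [9] is the momentum at which $\omega_p=cp$. Decay starts earlier because the products also lie below the sound line: $\omega_p-2\omega_{p/2}=p^2G/4$ is positive as soon as $p>p_c$.

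Equation (9) also explains the peak at threshold, which Ref. [10] attributed to the emission of soft phonons. In the weak limit, all collinear splittings become resonant at the same momentum. Their distribution is $6x(1-x)$, so equal sharing is the most likely outcome.

The terms omitted from Eq. (7) round off this singularity within $|p-p_c|/p_c=O(c^2)$. At low density, quasiparticle interactions cut it off first. To see this, measure longitudinal momenta in units of $p_c$, transverse momenta in units of $p_c^2/c$, and energies in the frame moving at speed $c$ in units of $E_d=p_c^3/c$. Each loop then carries the factor $M^2d^2k/E_d^2\sim g$, where $g=c^2/n\ll1$ is the dimensionless 2D coupling. At threshold, Eq. (8) gives $\Sigma\sim gE_d(E_d/|z|)^{1/2}$. This is comparable to $z$ when $|z|\sim g^{2/3}E_d$, so it must be kept to all orders. We work in the regime

$$
c^2\ll g^{2/3}\ll1,
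$$

which is reached by lowering the density at fixed small $g$.

In this regime, no other irreducible diagram contributes at leading order. At $p=p_c$, a state of several phonons with momenta $(x_ip,t_i)$ lies above $\omega_p$ by

$$
\sum_i\frac{ct_i^2}{2x_ip}+3\gamma p^3\sum_{i<j<l}x_ix_jx_l , \tag{11}
$$

as follows from Eq. (4) and $\sum_i x_i=1$. The second sum vanishes identically for two phonons and is positive for three or more. It is small only when the additional phonons are soft, and a denominator $\propto x_i$ is then compensated by the two vertices $\propto\sqrt{x_i}$ that emit and absorb that phonon. Hence only two-phonon states supply the enhancement $(E_d/|z|)^{1/2}$.

There are two ways to add such a state to Eq. (8). A rescattering of the pair costs a factor $g(E_d/|z|)^{1/2}\sim g^{2/3}$. A self-energy insertion on one member costs $gE_d/|z|\sim g^{1/3}$; this insertion grows as $w^{-1/2}$ at the endpoints, which is integrable in Eq. (8). Noncollinear processes and quartic vertices have no comparable enhancement. They shift $c$ and $p_c$ at relative order $g$, and we absorb these shifts in the parameters.

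Up to relative corrections $O(g^{1/3})$ and $O(c^2/g^{2/3})$, the propagator is therefore $[z-\Sigma(z)]^{-1}$, with $\Sigma$ from Eq. (8). Define the detuning $\epsilon=p^2G/4$. Since $\int_0^1w^{3/2}dx=3\pi/128$, it is convenient to write

$$
\Sigma(z)=-\frac{128}{3\pi}E_0^{3/2}\int_0^1\frac{w^{3/2}\,dx}{\sqrt{-z-4w\epsilon-i0}},\qquad E_0=\frac{9}{256}\left(\frac{g^2}{2}\right)^{1/3}\frac{p_c^3}{c}. \tag{12}
$$

The line shape is a universal function of $z/E_0$ and $\epsilon/E_0$. At threshold, $\Sigma=-E_0^{3/2}/\sqrt{-z}$. There is a real pole at $z=-E_0$ with residue $(1-\Sigma')^{-1}=2/3$, and the spectral function is

$$
A(z)=\frac23\,\delta(z+E_0)+\frac1\pi\,\frac{E_0^{3/2}\sqrt z}{z^3+E_0^3}, \tag{13}
$$

where the second term is present for $z>0$ and integrates to $1/3$. It contains a resonance at $z=E_0e^{-i\pi/3}$. The divergent golden-rule rate is thus replaced by the finite width $\sqrt3E_0\propto g^{2/3}$. Moreover, a quasiparticle created at threshold does not decay completely: its survival probability settles at $4/9$.

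The undamped pole persists throughout the region $|\epsilon|\lesssim E_0$, including above the golden-rule threshold. Below the continuum edge $z=\min(0,-\epsilon)$, the function $z-\Sigma(z)$ increases from $-\infty$. At the edge it is positive for $\epsilon<0$ and diverges to $+\infty$ for $\epsilon\ge0$, so it has exactly one zero. This zero moves down as $p$ increases. The dressed mode is therefore slower than sound and cannot radiate soft phonons. The same pole equation at $\epsilon=0$ describes an atom at a photonic band edge [17], and the expulsion of a quasiparticle from a continuum is known in magnets and helium [18]. What is special here is that a 2D fluid has an inverse-square-root edge, in place of the usual step or logarithm [19].

We now turn to stronger interactions, where the spectrum has a roton minimum, $\omega_k\simeq\Delta+(k-p_r)^2/2m_r$. Decay into two rotons opens where $\omega_p=2\Delta$ with $p<2p_r$ [1]. We use $d^2k=2\,dk\,dq/\sin\vartheta$, where $\vartheta$ is the angle between the products. At the onset $\cos(\vartheta/2)=p/2p_r$, and the integral of the delta function over $k$ and $q$ is $2\pi m_r$. With $S_r=p_r^2/2\Delta$ and $S_p=p^2/4\Delta$, the vertex factorizes as $B=-(p^2+2p_r^2)(1-S_r^{-2})/2$. The golden-rule rate therefore jumps by $m_rM^2/\sin\vartheta$, or

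$$
\Gamma_{\rm on}=\frac{m_r\,p\,p_r\,(p^2+2p_r^2)^2\,(S_r-S_r^{-1})^2}{256\,n\Delta\sqrt{1-p^2/4p_r^2}} . \tag{14}
$$

This holds for any roton gap.

For a deep roton we can also find the rate away from the onset. As $\Delta\to0$, the spectrum near the minimum is $\omega_k^2=\Delta^2+v^2(k-p_r)^2$, with $v^2=p_r^2(s^2)''_{p_r}/2$ and $m_r=\Delta/v^2$. The integral representation of $f$ shows that $(s^2)''$ is decreasing. At the instability, $s^2$ and its slope vanish at $p_r$, so

$$
c^2=\int_0^{p_r}k\,(s^2)''\,dk>v^2 .
$$

Deep rotons thus cannot emit phonons, and a quasiparticle of energy $O(\Delta)$ can split only into two rotons. Such a quasiparticle lies either on the phonon branch or on the walls of the roton minimum.

For a phonon with $p=O(\Delta)$, Eq. (5) gives $B\to-p_r^2$, so that

$$
M^2=\frac{p_r^8\,p}{128\,n\,c\;\omega_k\omega_q}. \tag{15}
$$

At a fixed angle $\beta$ between $\mathbf k$ and $\mathbf p$, the radial integral is the two-body phase space of relativistic particles of mass $\Delta$ in one dimension. It depends only on the invariant $\sigma=p^2(c^2-v^2\cos^2\beta)$. Evaluating it in the rest frame gives

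$$
\int dk\,\frac{\delta(cp-\omega_k-\omega_q)}{\omega_k\omega_q}=\frac{4}{v\sqrt{\sigma(\sigma-4\Delta^2)}}
$$

for $\sigma>4\Delta^2$, and zero otherwise. The substitution $\tau=\tan\beta$ turns the angular integral of $[\sigma(\sigma-4\Delta^2)]^{-1/2}$ into

$$
\frac4p\,\mathrm{Re}\int_0^\infty\frac{d\tau}{\sqrt{[c^2\tau^2+c^2-v^2]\,[(c^2p^2-4\Delta^2)(1+\tau^2)-v^2p^2]}} .
$$

This is a complete elliptic integral, $K(\mu)=\int_0^{\pi/2}(1-\mu\sin^2u)^{-1/2}du$. For $cp>2\Delta$ we find

$$
\Gamma=\frac{p_r^9}{32\pi\,n\,c\,v}\,\frac{K(Y_</Y_>)}{\sqrt{Y_>}}, \tag{16}
$$

where $Y_>$ and $Y_<$ are the larger and smaller of $(c^2p^2-4\Delta^2)(c^2-v^2)$ and $4\Delta^2v^2$. The rate starts at $p_r^9/(128\,ncv^2\Delta)$ and has a logarithmic peak at $p=2\Delta/\sqrt{c^2-v^2}$.

On the walls of the minimum, $|p-p_r|=O(\Delta)$, the three momenta form an equilateral triangle. Then $B\to-3p_r^2/2$, $M^2=9p_r^{10}/(512\,n\,\omega_p\omega_k\omega_q)$, and $\sin\vartheta=\sqrt3/2$. Each energy occurs on both sides of the minimum, so

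$$
\int dk\,dq\,\frac{\delta(\omega_p-\omega_k-\omega_q)}{\omega_k\omega_q}
=\frac4{v^2}\int_\Delta^{\omega_p-\Delta}\frac{dE}{\sqrt{(E^2-\Delta^2)[(\omega_p-E)^2-\Delta^2]}}
=\frac{8K(1-4\Delta^2/\omega_p^2)}{v^2\omega_p}.
$$

For $\omega_p>2\Delta$, the rate is

$$
\Gamma=\frac{3\sqrt3\,p_r^{10}}{64\pi\,n\,v^2\,\omega_p^2}\;K\!\left(1-\frac{4\Delta^2}{\omega_p^2}\right). \tag{17}
$$

Equations (16) and (17) both agree with the independently derived Eq. (14) at their onsets.

Between these two regions, for example near the maxon, $\omega_p$ stays finite as $\Delta\to0$ and only one product can be a deep roton. Its contribution is $\int dk/\omega_k\simeq(2/v)\ln(1/\Delta)$. To logarithmic accuracy, at generic $p$,

$$
\Gamma\simeq\frac{p_r^2\ln(1/\Delta)}{16\pi nv}\sum_{q}\frac{S_pS_qB^2}{|\omega'_q|\sin\vartheta}. \tag{18}
$$

The sum runs over the roots of $\omega_q=\omega_p$ for which $p$, $q$ and $p_r$ form a triangle, and $B$ is evaluated at $k=p_r$ with $1/S_k=0$. Maxon damping thus grows only logarithmically as the roton softens. The strongest growth occurs next to the roton itself.

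This has consequences for the validity of the theory. At the onset of Eq. (17),

$$
\frac{\Gamma}{\omega_p}=\frac{3\sqrt3\,p_r^{10}}{1024\,v^2}\;\frac{1}{n\Delta^3}. \tag{19}
$$

Perturbation theory for these modes therefore requires $n\Delta^3\gg1$. Reference [10] required only a small depletion, whose singular part is

$$
\frac1n\int\frac{d^2k}{(2\pi)^2}\frac{(1-S_k)^2}{4S_k}\simeq\frac{p_r^3\ln(1/\Delta)}{8\pi nv}.
$$

Boudjemaâ and Shlyapnikov [15] obtained a stronger condition from the compressibility, which scales as $n\Delta^2\gg1$. In the window $n^{-1/2}\ll\Delta\ll n^{-1/3}$ both of these conditions hold, yet the computed width far exceeds the quasiparticle energy.

Next we tilt the dipoles ($\alpha\ne0$). The ring of rotons is replaced by two minima at $\pm p_r\hat x$ [5,20]. Near them, $\omega_{\mathbf k}^2=\Delta^2+v_x^2(k_x\mp p_r)^2+v_y^2k_y^2$. Here $v_x$ is defined as $v$ was, and Eq. (2) gives $v_y^2=3ng_df(p_r)\sin^2\alpha$.

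For $\Delta\to0$ at fixed tilt and $p=O(\Delta)$, Eq. (15) still applies. The phase space is now that of relativistic particles in two dimensions, with $\sigma=p^2(c^2-v_\varphi^2)$ and $v_\varphi^2=v_x^2\cos^2\varphi+v_y^2\sin^2\varphi$. For $\sigma>4\Delta^2$, each minimum contributes $\int d^2k\,\delta(cp-\omega_{\mathbf k}-\omega_{\mathbf q})/\omega_{\mathbf k}\omega_{\mathbf q}=2\pi/(v_xv_y\sqrt\sigma)$. Hence

$$
\Gamma=\frac{p_r^8}{128\,n\,c\,v_xv_y\sqrt{c^2-v_\varphi^2}}\qquad\text{for}\quad p>\frac{2\Delta}{\sqrt{c^2-v_\varphi^2}} . \tag{20}
$$

The channel is closed at smaller $p$, and in directions with $v_\varphi\ge c$. The decay into transverse rotons found in Ref. [10] thus becomes a plateau, whose height is independent of both $p$ and $\Delta$.

Larger tilts change the stability of the lowest phonons. The following criterion holds for every stable spectrum of the form (3).

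*If $\Theta_\varphi\le0$, every quasiparticle moving in the direction $\varphi$ has a nonzero golden-rule rate, whatever its momentum. If $\Theta_\varphi>0$, phonons of sufficiently small momentum in that direction cannot decay into any number of quasiparticles.*

Suppose first that $\Theta_\varphi\le0$. Since $f$ is positive and increasing, $S_{\mathbf p}<1$ and $\partial_p\omega_{\mathbf p}=s+p\,\partial_ps>c$. The group velocity $\mathbf v_g$ therefore exceeds $c$ in magnitude, and $\mathbf v_g\cdot\hat{\mathbf k}=c$ has two simple solutions $\hat{\mathbf k}$. By the implicit function theorem, applied to $(\omega_{\mathbf k}+\omega_{\mathbf p-\mathbf k}-\omega_{\mathbf p})/k$, each extends to a curve of allowed decays at small $k>0$. The sum of the two solutions points along $\mathbf v_g$, so at least one has $\mathbf p\cdot\hat{\mathbf k}>0$. Along that curve,

$$
B\to\frac{4c\,\mathbf p\cdot\hat{\mathbf k}}{S_{\mathbf p}}+p^2\left(S_{\mathbf p}^{-2}-1\right)>0\qquad(k\to0),
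$$

and so $\Gamma>0$.

Now let $\Theta_\varphi>0$, so that $a=a(\varphi)>0$. Suppose that $\mathbf p=\sum_i\mathbf k_i$ and $\omega_{\mathbf p}=\sum_i\omega_{\mathbf k_i}$, with at least two nonzero momenta. Let $k_1$ be the largest, and let $\beta_i\in[-\pi,\pi]$ be the angle from $\mathbf p$ to $\mathbf k_i$. Stability gives $\sum_ik_i\le\omega_{\mathbf p}/\inf s=O(p)$, so Eq. (4) applies to every product. With $\ell=\sum_ik_i-p=\sum_ik_i(1-\cos\beta_i)\ge0$, energy conservation reads

$$
c\,\ell=\sum_ia(\varphi+\beta_i)\,k_i^2-ap^2+O(p^3).
$$

Thus $\ell=O(p^2)$ and $\sum_ik_i\beta_i^2=O(p^2)$. The Cauchy–Schwarz inequality then gives $\sum_ik_i^2|\beta_i|=O(p^{5/2})$. Since $\sum_ik_i^2\le k_1(p+\ell)$, we obtain

$$
0\le c\,\ell\le-ap\,(p-k_1)+O(p^{5/2}).
$$

It follows that $L=\sum_{i\ge2}k_i=p+\ell-k_1$ is $O(p^{3/2})$. The segment from $\mathbf k_1$ to $\mathbf p$ has length at most $L$, and on it $|\nabla\omega|=c-2ap+O(p^{3/2})$. Therefore

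$$
\omega_{\mathbf p}-\omega_{\mathbf k_1}\le[c-2ap+O(p^{3/2})]\,L,\qquad \sum_{i\ge2}\omega_{\mathbf k_i}\ge[c-O(p^{3/2})]\,L .
$$

The two left-hand sides are equal and $L>0$, which is a contradiction at small $p$. None of the constants depends on the number of products, so the criterion is proved.

Arbitrarily soft phonons therefore decay exactly in the cone $|\sin\varphi|\ge\cot\alpha$, which exists for $\alpha\ge\pi/4$. Such tilts are compatible with stability. The bound $f\le\sqrt{\pi/2}\,k$ gives $s^2\ge c^2[1-4a(0)^2]$, which is positive at low density whenever $c^2>0$. This allows tilts up to $54.7^\circ$ for purely dipolar interactions, and all tilts when $g_s>g_d$.

To find the rate, we return to Eq. (7). The angular dependence of $a$ adds a term $a'p(1-2x)t$ to its first expression, where $a'=da/d\varphi$. Completing the square in $t$ leaves Eq. (9) unchanged, except that now

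$$
G=3\gamma p-2a+\frac{a'^2p}{2c}(1-2x)^2 .
$$

For weak interactions the last term is negligible, so Eq. (10) holds for every tilt and either sign of $p_c$.

At fixed interaction strength, the edge of the cone is resolved by taking $p\to0$ with $\Theta_\varphi=O(p)$. Set $\eta=1-p_c/p$, $\chi=4a'^2/3$ and $y=1-2x$, so that $G=(3p/8c)(\eta+\chi y^2)$. For $\eta>-\chi$, Eq. (9) integrates to

$$
\Gamma=\frac{3\sqrt3\,c\,p^3}{64\pi n\chi}\left[\frac{2\chi+\eta}{\sqrt\chi}\,\ln\frac{\sqrt\chi+\sqrt{\chi+\eta}}{\sqrt{|\eta|}}-\sqrt{\chi+\eta}\right], \tag{21}
$$

and the rate is zero otherwise. Just outside the cone, damping begins at $p_c/(1+\chi)$ and has a logarithmic peak at $p_c$.

Inside the cone, $G\to2|a|$ as $p\to0$, and Eq. (9) gives $\Gamma\propto p^{7/2}$. This law extends to a uniform superfluid of any interaction strength. Its long-wavelength Hamiltonian is that of quantum hydrodynamics [12,16], with the dipolar tail kept explicitly:

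$$
H_{\rm eff}=\int d^2r\left[\frac{\rho(\nabla\theta)^2}{2}+e(\rho)\right]-\pi d^2\int\frac{d^2k}{(2\pi)^2}\,\Theta_\varphi\,k\,|\rho_{\mathbf k}|^2 .
$$

Here $e(\rho)$ is the exact ground-state energy density, and Galilean invariance fixes the first term. Eliminating short-wavelength fluctuations generates only terms analytic in $\mathbf k$. It cannot change the last term, and by inversion symmetry the omitted terms carry at least two more gradients than the first two.

The expression for $a$ in Eq. (4) therefore holds with the exact sound speed, $c^2=ne''$. The additional vertex $e'''\delta\rho^3/6$ changes the collinear amplitude from $3\sqrt{cpkq/8n}$ to $(3+ne'''/e'')\sqrt{cpkq/8n}$. The new prefactor equals $2(1+\Lambda)$, where $\Lambda=\partial\ln c/\partial\ln n$ is the Grüneisen parameter. Equation (9) then yields

$$
\boxed{\;\Gamma\simeq\frac{(1+\Lambda)^2\,c\;p^{7/2}}{48\,(\pi n)^{3/2}\sqrt{r_*\,(\sin^2\alpha\,\sin^2\varphi-\cos^2\alpha)}}\qquad(p\to0)\;} \tag{22}
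$$

This is written in physical units, with $p$ a wave number and $r_*=md^2/\hbar^2$. The Bogoliubov result corresponds to $\Lambda=1/2$.

Higher orders do not alter Eq. (22). By Eq. (7), the relevant transverse momenta are $t\sim p^{3/2}\sqrt{|a|/c}$, and the energy denominators are of order $|a|p^2$. Soft internal phonons are again harmless because of the factors $\sqrt{x_i}$ in the vertices. Each additional collinear loop therefore costs

$$
\frac{M^2\,p\,t}{(ap^2)^2}\sim\frac{\sqrt c}{n}\left(\frac{p}{|a|}\right)^{3/2},
$$

which vanishes as $p\to0$ at any fixed coupling. Noncollinear loops and higher vertices carry higher powers of $p$. For short-range forces the corresponding factor is the constant $c^2/n$, so low energy alone does not make a 2D phonon gas weakly coupled, as emphasized at finite temperature in Ref. [21]. Inside the cone, the dipolar tail makes the golden rule asymptotically exact.

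These results can be tested by Bragg spectroscopy. Equation (10) gives a threshold $p_c=(16\pi/3)nr_*\Theta_\varphi$ that is independent of the confinement and the contact interaction. Rotating the polarization through $45^\circ$ drives it to zero for phonons moving along $y$. Near a nonzero threshold, Eq. (13) predicts a sharp line and a broad satellite with weights in the ratio $2:1$, although resolving them requires temperatures low enough that thermal broadening is below $E_0$.

For the roton regime, consider the $^{164}$Dy example of Ref. [10], with $\omega_z=2\pi\times1$ kHz and $ng_d=1.7$. Then $l_z\approx0.25\,\mu$m and $r_*\approx21$ nm, so $g_d\approx0.14$ and $n\approx12$. The instability at $ng_d\approx1.72$ and $p_r\approx1.62$ [10] gives $\Delta\approx0.14$ and $v\approx1.3$. The logarithmic part of the depletion is only about 2%, but Eq. (19) gives $\Gamma/\omega_p\approx0.35/(n\Delta^3)\sim10$. At these parameters, the large golden-rule rates next to the roton signal a failure of perturbation theory and cannot be read as linewidths. Finding the line shape for $n\Delta^3\lesssim1$ remains an open problem.

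---

[1] L. P. Pitaevskii, Sov. Phys. JETP **9**, 830 (1959).

[2] H. J. Maris, Rev. Mod. Phys. **49**, 341 (1977).

[3] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).

[4] U. R. Fischer, Phys. Rev. A **73**, 031602(R) (2006).

[5] C. Ticknor, R. M. Wilson, and J. L. Bohn, Phys. Rev. Lett. **106**, 065301 (2011).

[6] S. T. Beliaev, Sov. Phys. JETP **7**, 299 (1958).

[7] J. Dereziński, B. Li, and M. Napiórkowski, J. Stat. Phys. **191**, 110 (2024); J. Dereziński and L. Pettinari, arXiv:2602.07701.

[8] M.-C. Chung and A. B. Bhattacherjee, New J. Phys. **11**, 123012 (2009).

[9] S. S. Natu and S. Das Sarma, Phys. Rev. A **88**, 031604(R) (2013).

[10] R. M. Wilson and S. Natu, arXiv:1509.04217.

[11] S. S. Natu and R. M. Wilson, Phys. Rev. A **88**, 063638 (2013).

[12] V. Pastukhov, arXiv:1510.04559.

[13] H. Kurkjian and Z. Ristivojevic, arXiv:2003.05919.

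[14] A. Macia, D. Hufnagl, F. Mazzanti, J. Boronat, and R. E. Zillich, Phys. Rev. Lett. **109**, 235307 (2012).

[15] A. Boudjemaâ and G. V. Shlyapnikov, Phys. Rev. A **87**, 025601 (2013).

[16] V. N. Popov, *Functional Integrals and Collective Excitations* (Cambridge University Press, 1987).

[17] S. John and T. Quang, Phys. Rev. A **50**, 1764 (1994).

[18] R. Verresen, R. Moessner, and F. Pollmann, Nat. Phys. **15**, 750 (2019).

[19] M. E. Zhitomirsky and A. L. Chernyshev, Rev. Mod. Phys. **85**, 219 (2013).

[20] A. K. Fedorov, I. L. Kurbakov, Y. E. Shchadilova, and Yu. E. Lozovik, Phys. Rev. A **90**, 043616 (2014).

[21] Y. Castin, A. Serafin, and A. Sinatra, arXiv:2307.12705.
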